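\documentclass[11pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A short proof that an asymptotic mean value property for $p$-harmonic functions can fail pointwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
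Arroyo, Calder and Parviainen proved that for $d\geq3$ and all $p>2$ close to $2$, the asymptotic mean value property of $p$-harmonic functions in $\R^d$ can fail at a critical point. We give a short proof of their theorem. The counterexample comes from a scalar first order ODE, and two explicit barriers show that its degree of homogeneity lies between $1$ and $2$. An exact formula for the mean value defect then reduces its sign to the Cauchy--Schwarz inequality. The proof needs no implicit function theorem, no singular initial value problem and no differentiation with respect to $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

Harmonic functions are the continuous functions that agree with their averages over balls. For $p$-harmonic functions, that is, continuous weak solutions of $\dv(|\nabla u|^{p-2}\nabla u)=0$ in an open subset of $\R^d$, the role of the average is taken by
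\begin{equation}\label{eq:M}
\M_\eps u(x)=\frac{p-2}{p+d}\cdot\frac12\Big(\max_{\overline{B}_\eps(x)}u+\min_{\overline{B}_\eps(x)}u\Big)
+\frac{d+2}{p+d}\cdot\frac1{|B_\eps|}\int_{B_\eps(x)}u\,dy .
\end{equation}
Manfredi, Parviainen and Rossi \cite{MPR} showed that $p$-harmonicity is equivalent to the expansion
\begin{equation}\label{eq:amvp}
u(x)=\M_\eps u(x)+o(\eps^2)\qquad\text{as }\eps\to0,
\end{equation}
understood in the viscosity sense. Formulas of this kind are closely tied to tug-of-war games with noise \cite{PS}. Weak and viscosity solutions coincide for $1<p<\infty$ \cite{JLM,KMP}, and we work with weak solutions.

Where $\nabla u\neq0$, a $p$-harmonic function is smooth and Taylor's formula gives \eqref{eq:amvp} pointwise. The question is what happens at critical points. In the plane the expansion remains true there. This was proved by Lindqvist and Manfredi \cite{LM} for a bounded range of $p$, and by Arroyo and Llorente \cite{AL} for all $1<p<\infty$. Arroyo, Calder and Parviainen \cite[Theorem~1.1]{ACP} discovered that higher dimensions are different. The purpose of this note is to give a simpler proof of their result.

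\begin{theorem}\label{thm:main}
Let $d\geq3$ and $0<\gamma<1$. There is $\delta>0$ such that, for each $p\in(2,2+\delta)$, some $p$-harmonic function $u_p\in C^{1,\gamma}_{loc}(\R^d)\cap C^\infty(\R^d\setminus\{0\})$ satisfies $u_p(0)=0$, $\nabla u_p(0)=0$ and
\[
\lim_{\eps\to0}\frac{\M_\eps u_p(0)-u_p(0)}{\eps^2}=-\infty .
\]
\end{theorem}

The proof is in Section~\ref{sec:main}, with two short computations placed in Appendix~\ref{sec:app}. Apart from calculus and the basic theory of regular ODEs, it uses one classical fact: a $p$-harmonic function is $C^\infty$ in the open set where its gradient does not vanish (see \cite{Lewis}, or \cite[Lemma~2.2]{Oh} for a short account). As in \cite{ACP}, the number $\delta$ is not explicit. That paper also treats explicit ranges of $p$ with computer assistance, as well as other mean value formulas. We do not revisit those results.

In \cite{ACP}, the function $u_p$ is a homogeneous perturbation of a harmonic quadratic. It is found with the Implicit Function Theorem in H\"older spaces on the sphere, after inverting the linearized operator by Schauder and Fredholm theory. The degree and the mean value defect are then differentiated at $p=2$. The closest other work is that of Kauranen and Siltakoski \cite{KS}, who construct homogeneous solutions with an isolated critical point for every $p>1$. They write the ODE of Krol' \cite{Krol} in terms of an amplitude and a phase, solve a singular initial value problem at the pole by a contraction argument, and shoot to the equator; see \cite{LMTW} for an earlier shooting construction. They also prove that the profile is continuous in $p$ with values in $C^2$, and use this to differentiate the degree at $p=2$. They do not consider mean values.

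From \cite{ACP} we keep the choice of an axially symmetric homogeneous solution, the reduction to the sign of one constant, and the Cauchy--Schwarz step in Proposition~\ref{prop:integral}. The system in Proposition~\ref{prop:system} is a Pr\"ufer transformation and is equivalent to the one in \cite[Section~2]{KS}. The simplification comes from the shooting argument in Lemma~\ref{lem:shoot} and from the exact formula \eqref{eq:C} for the defect.

\subsection{Ideas of the proof}

If $u$ is homogeneous of degree $\lambda$, then $\M_\eps u(0)$ is a constant multiple of $\eps^\lambda$. So we need $1<\lambda<2$, and we need the constant to be negative.

We take as unknown the angle $\phi$ between $\nabla u$ and the axis of symmetry. It solves a scalar first order equation, in which the degree enters only through the parameter $\mu=(p-1)(\lambda-1)$. The equation is singular at the pole but regular at the equator, so we start at the equator. We choose the largest $\mu\leq p-1$ for which $\phi$ stays nonnegative, and this choice forces $\phi$ to vanish at the pole. The coefficient of $\phi'$ lies between $1$ and $p-1$, and freezing it at these two values gives explicit barriers. They show that $1\leq\mu<p-1$. For every $p>2$ this yields existence together with $1<\lambda<2$, and it also shows that $\lambda\to2$ as $p\to2$.

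For the constant, one integration of the equation shows that the spherical average of $u$ contains an explicit factor $p-2$, as does the first term of \eqref{eq:M}. We cancel this factor and let $p\to2$ by dominated convergence. What remains is an inequality for the polynomial $dx_d^2-|x|^2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $d\geq3$. For $x\neq0$ put $r=|x|$ and $\theta=\arccos(|x_d|/r)\in[0,\hp]$. Where $0<\theta<\hp$, the vectors $e_r=\nabla r$ and $e_\theta=r\nabla\theta$ are orthonormal. We write
\[
w(\theta)=\sin^{d-2}\theta,\qquad W=\int_0^{\pi/2}w\,d\theta,\qquad \avg{h}=\frac1W\int_0^{\pi/2}hw\,d\theta,
\]
so that $\avg h$ is the average of $h(\theta)$ over the unit sphere.

\subsection{The equation for the angle $\phi$}

For $p\geq2$ and $\mu>0$ set $\lambda=1+\mu/(p-1)$, and define on $(0,\hp]\times\R$
\begin{gather*}
N(\theta,\phi)=\cos(\theta+\phi)\frac{\sin\phi}{\sin\theta}=\cot\theta\sin\phi\cos\phi-\sin^2\phi,\\
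Q(\theta,\phi)=1+(p-2)\sin^2(\theta+\phi),\qquad
F_\mu(\theta,\phi)=\frac{\mu-(d-2)N(\theta,\phi)}{Q(\theta,\phi)} .
\end{gather*}
Note that $1\leq Q\leq p-1$.

\begin{proposition}\label{prop:system}
Let $\rho>0$ and $\phi$ be smooth functions on $(0,\hp)$, and put
\[
\psi=\theta+\phi,\qquad f=\rho\cos\psi,\qquad u=r^\lambda f(\theta).
\]
Then the equations
\begin{align}
\phi'&=F_\mu(\theta,\phi),\label{eq:phi}\\
\frac{\rho'}{\rho}&=\frac{\sin\psi}{Q(\theta,\phi)}\Big((p-2)(\lambda-1)\cos\psi-(d-2)\frac{\sin\phi}{\sin\theta}\Big)\label{eq:rho}
\end{align}
hold if and only if $f'=-\lambda\rho\sin\psi$ and $u$ is $p$-harmonic in $\{0<\theta<\hp\}$. In that case
\begin{gather}
\nabla u=\lambda r^{\lambda-1}\rho\,(\cos\psi\,e_r-\sin\psi\,e_\theta),\label{eq:grad}\\
(w\rho\sin\psi)'+(p-2)w\rho'\sin\psi=(\mu+d-1)wf.\label{eq:flux}
\end{gather}
\end{proposition}

This is the $p$-Laplace equation in polar coordinates; the computation is in Appendix~\ref{sec:app}.

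\subsection{Shooting from the equator}

For $m>0$, let $\phi_m$ be the solution of
\[
\phi_m'=F_m(\theta,\phi_m),\qquad \phi_m(\hp)=\hp .
\]
The function $F_m$ is smooth, and it is bounded on $[\theta_0,\hp]\times\R$ for each $\theta_0>0$. Hence $\phi_m$ exists on all of $(0,\hp]$, and $\phi_m(\theta)$ depends continuously on $(p,m)$ for each such $\theta$.

We use the following comparison principle. If $\chi\in C^1((0,\theta_0])$ with $\theta_0\leq\hp$, then
\begin{equation}\label{eq:comp}
\chi'\leq F_m(\theta,\chi)\ \text{ on }(0,\theta_0]\quad\text{and}\quad\phi_m(\theta_0)\leq\chi(\theta_0)
\quad\Longrightarrow\quad\phi_m\leq\chi\ \text{ on }(0,\theta_0],
\end{equation}
and the same holds with all three inequalities reversed. Indeed, $\eta=\phi_m-\chi$ satisfies $\eta'\geq c\eta$ for a continuous function $c$, so $\eta e^{-\int c}$ is nondecreasing.

\begin{lemma}\label{lem:shoot}
For every $p>2$ there is $\mu\in[1,p-1)$ such that
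\begin{equation}\label{eq:wedge}
0\leq\phi_\mu(\theta)\leq\min\{\hp,(p+d)\theta\}\qquad\text{for }0<\theta\leq\hp .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Two barriers.} For $k>0$ put $a=k/(k+d-2)$ and $\chi_k(\theta)=\arctan(a\tan\theta)$, extended smoothly by $\chi_k(\hp)=\hp$. From $\tan\chi_k=a\tan\theta$ we get
\[
\chi_k'=a\cos^2\chi_k+a^{-1}\sin^2\chi_k>0,\qquad N(\theta,\chi_k)=a\cos^2\chi_k-\sin^2\chi_k .
\]
By the choice of $a$, it follows that $k\chi_k'+(d-2)N(\theta,\chi_k)=k$. In other words,
\[
F_k(\theta,\chi_k)=\frac{k}{Q(\theta,\chi_k)}\,\chi_k' .
\]
The right side is at most $\chi_k'$ if $k=1$, and at least $\chi_k'$ if $k=p-1$. So comparison gives
\[
\phi_1\geq\chi_1\geq0\qquad\text{and}\qquad\phi_{p-1}\leq\chi_{p-1}\qquad\text{on }(0,\hp].
\]

\emph{Step 2: The function $\phi_{p-1}$ takes a negative value.} Suppose not, and let $a=(p-1)/(p+d-3)$. As $\theta\to0$ we then have $0\leq\phi_{p-1}\leq\chi_{p-1}=a\theta+o(\theta)$. Hence $Q\to1$ and $N\leq a+o(1)$ along $\phi_{p-1}$, and the equation gives
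\[
\phi_{p-1}'\geq p-1-(d-2)a-o(1)=(p-1)a-o(1).
\]
Integrating from $0$ yields $\phi_{p-1}\geq(p-1)a\theta-o(\theta)$. Since $p>2$, this contradicts the upper bound.

\emph{Step 3: The choice of $\mu$.} The set of $m\in[1,p-1]$ with $\phi_m\geq0$ on $(0,\hp]$ is closed. It contains $1$ and does not contain $p-1$. Let $\mu<p-1$ be its largest element.

Since $F_m(\theta,0)>0$ and $F_m(\theta,\hp)>0$, the constants $0$ and $\hp$ can serve as $\chi$ in \eqref{eq:comp}. In particular, $\phi_m\leq\hp$ for every $m$. Now let $\mu<m\leq p-1$. Then $\phi_m$ has a largest zero $\theta_m$, and $\phi_m\leq0$ on $(0,\theta_m]$ by \eqref{eq:comp}. On $[\theta_m,\hp]$ we have $0\leq\phi_m\leq\hp$, so $N\geq-1$ and $\phi_m'\leq m+d-2<p+d$. Thus $\phi_m(\theta)\leq(p+d)\theta$ on all of $(0,\hp]$. Letting $m\downarrow\mu$ gives \eqref{eq:wedge}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

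For $p>2$, take $\mu$ from Lemma~\ref{lem:shoot} and put $\phi=\phi_\mu$. Then
\begin{equation}\label{eq:lambda}
\frac{p}{p-1}\leq\lambda<2 .
\end{equation}
Let $\rho>0$ solve the linear equation \eqref{eq:rho} with $\rho(\hp)=1$. By \eqref{eq:wedge} and $\theta\leq\hp\sin\theta$,
\begin{equation}\label{eq:bound}
|\rho'/\rho|\leq p-2+\hp(d-2)(p+d)\qquad\text{on }(0,\hp].
\end{equation}
So $\rho$ extends to a positive Lipschitz function on $[0,\hp]$. Also by \eqref{eq:wedge}, the function $\psi=\theta+\phi$ extends continuously to $[0,\hp]$, with
\begin{equation}\label{eq:psi}
0\leq\psi\leq\pi,\qquad\psi(0)=0,\qquad\psi(\hp)=\pi .
\end{equation}
We define $f=\rho\cos\psi$, and $u_p(x)=r^\lambda f(\theta)$ with $u_p(0)=0$.

\begin{theorem}\label{thm:existence}
For every $p>2$, the function $u_p$ is $p$-harmonic in $\R^d$, lies in $C^{1,\lambda-1}_{loc}(\R^d)\cap C^\infty(\R^d\setminus\{0\})$, and has the origin as its only critical point.
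\end{theorem}

\begin{proof}
The function $u_p$ is continuous. The hyperplanes $\{x_1=0\}$ and $\{x_d=0\}$ cut $\R^d$ into four open regions. In each of them $0<\theta<\hp$, so $u_p$ is smooth and $p$-harmonic there by Proposition~\ref{prop:system}. Since $\lambda>1$ and $\sin\psi$ vanishes at $\theta=0$ and $\theta=\hp$, the right side of \eqref{eq:grad} extends to a continuous vector field on $\R^d$. This field vanishes only at the origin.

Integrate by parts against a test function in each of the four regions. For a continuous function or vector field, the boundary terms cancel. Applied to $u_p$, this shows that the extended field is the weak gradient of $u_p$, so $u_p\in C^1(\R^d)$. Applied to $|\nabla u_p|^{p-2}\nabla u_p$, it shows that $u_p$ is $p$-harmonic in $\R^d$.

As $\nabla u_p\neq0$ away from the origin, $u_p$ is smooth there. Finally, $\nabla u_p$ is smooth away from the origin and homogeneous of degree $\lambda-1\in(0,1)$, hence H\"older continuous with that exponent.
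\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lambda} and Theorem~\ref{thm:existence}, the function $u_p$ has the required regularity when $2<p\leq1+1/\gamma$. It remains to evaluate $\M_\eps u_p(0)$.

By \eqref{eq:psi} we have $f'=-\lambda\rho\sin\psi\leq0$, so $f$ decreases from $\rho(0)>0$ to $-1$. The maximum and minimum of $u_p$ on $\overline B_\eps(0)$ are therefore $\eps^\lambda\rho(0)$ and $-\eps^\lambda$. Its average over this ball is $\frac{d}{\lambda+d}\eps^\lambda\avg f$. Since $\sin\psi$ vanishes at both endpoints, integrating \eqref{eq:flux} over $(0,\hp)$ gives
\[
(\mu+d-1)\avg f=(p-2)\avg{\rho'\sin\psi}.
\]
Substituting into \eqref{eq:M}, we obtain $\M_\eps u_p(0)=\frac{p-2}{p+d}\,\C(p)\,\eps^\lambda$, where
\begin{equation}\label{eq:C}
\C(p)=\frac{\rho(0)-1}{2}+\frac{d(d+2)}{(\lambda+d)(\mu+d-1)}\avg{\rho'\sin\psi}.
\end{equation}
As $\lambda<2$, it suffices to show that $\C(p)<0$ for all $p>2$ close to $2$.

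Let $p\downarrow2$. Since $1\leq\mu<p-1$, we have $\mu\to1$ and $\lambda\to2$. By continuous dependence for \eqref{eq:phi}--\eqref{eq:rho}, the functions $\psi$, $\rho$ and $\rho'$ converge pointwise on $(0,\hp]$ to $\psi_*$, $\rho_*$ and $\rho_*'$. Here $(\psi_*-\theta,\rho_*)$ is the solution for $p=2$ and $\mu=1$ with $\psi_*(\hp)=\pi$ and $\rho_*(\hp)=1$. The polynomial $dx_d^2-|x|^2=r^2(d\cos^2\theta-1)$ is harmonic, so Proposition~\ref{prop:system} and uniqueness identify this solution:
\begin{equation}\label{eq:star}
\rho_*\cos\psi_*=d\cos^2\theta-1,\qquad\rho_*\sin\psi_*=d\sin\theta\cos\theta .
\end{equation}
Thus $\rho_*^2=1+d(d-2)\cos^2\theta$, which gives $\rho_*(0)=d-1$ and $\rho_*'=-(d-2)\sin\psi_*$.

By \eqref{eq:bound}, $\rho'$ is bounded uniformly for $2<p\leq3$. Dominated convergence therefore applies both to $\rho(0)-1=-\int_0^{\pi/2}\rho'\,d\theta$ and to $\avg{\rho'\sin\psi}$. The coefficient of the latter in \eqref{eq:C} tends to $1$, so
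\[
\lim_{p\downarrow2}\C(p)=(d-2)\Big(\frac12-\avg{\sin^2\psi_*}\Big).
\]
This limit is negative by Proposition~\ref{prop:integral}, which completes the proof.
\end{proof}

\appendix
\section{Explicit computations}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:system}]
Put $L=\rho'/\rho$ and $S=\sin\phi/\sin\theta=\cot\theta\sin\psi-\cos\psi$. Since $\psi'=1+\phi'$, the relation $f'=-\lambda\rho\sin\psi$ is the same as
\begin{equation}\label{eq:lin1}
L\cos\psi-\phi'\sin\psi=-(\lambda-1)\sin\psi .
\end{equation}
Assume that it holds. Then $\nabla u=r^{\lambda-1}(\lambda fe_r+f'e_\theta)$ is given by \eqref{eq:grad}, and
\[
|\nabla u|^{p-2}\nabla u=\lambda^{p-1}r^\mu\rho^{p-1}(\cos\psi\,e_r-\sin\psi\,e_\theta).
\]
For functions $A$ and $B$ of $\theta$, the divergence of $r^\mu(Ae_r+Be_\theta)$ is $r^{\mu-1}\big((\mu+d-1)A+(wB)'/w\big)$. So $u$ is $p$-harmonic exactly when
\[
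(w\rho^{p-1}\sin\psi)'=(\mu+d-1)w\rho^{p-1}\cos\psi .
\]
Dividing by $\rho^{p-2}$ gives \eqref{eq:flux}. Dividing instead by $w\rho^{p-1}$, and using $w'/w=(d-2)\cot\theta$, gives the equivalent form
\begin{equation}\label{eq:lin2}
(p-1)L\sin\psi+\phi'\cos\psi=\mu\cos\psi-(d-2)S .
\end{equation}
Now \eqref{eq:lin1}--\eqref{eq:lin2} is a linear system for $(L,\phi')$ with determinant $\cos^2\psi+(p-1)\sin^2\psi=Q>0$. Since $\mu=(p-1)(\lambda-1)$, its unique solution is given by
\[
Q\phi'=\mu-(d-2)S\cos\psi,\qquad QL=\sin\psi\,\big((p-2)(\lambda-1)\cos\psi-(d-2)S\big).
\]
These are \eqref{eq:phi} and \eqref{eq:rho}.
\end{proof}

\begin{proposition}\label{prop:integral}
For $d\geq3$, the function $\psi_*$ in \eqref{eq:star} satisfies $\avg{\sin^2\psi_*}>\frac12$.
\end{proposition}

\begin{proof}
By \eqref{eq:star} and $\avg{\cos^2\theta}=1/d$,
\[
\avg{\rho_*\sin\psi_*}=\frac dW\int_0^{\pi/2}\sin^{d-1}\theta\cos\theta\,d\theta=\frac1W,\qquad\avg{\rho_*^2}=d-1 .
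\]
The Cauchy--Schwarz inequality gives $W^{-2}<(d-1)\avg{\sin^2\psi_*}$. It is strict because $\rho_*\geq1$, whereas $\sin\psi_*$ vanishes at the endpoints and not in between. Finally, $w(t)\leq\sin t$ for $d\geq3$, so
\[
W^2=2\int_0^{\pi/2}w(\theta)\int_\theta^{\pi/2}w(t)\,dt\,d\theta\leq2\int_0^{\pi/2}\sin^{d-2}\theta\cos\theta\,d\theta=\frac2{d-1}.\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:integral} is equivalent to an estimate in \cite[Appendix~A]{ACP}, proved there by the same use of Cauchy--Schwarz followed by an induction on the dimension. It is also equivalent to the bound $\lambda'(2)>-\frac12$ for the degree in \cite[Proposition~4.2]{KS}, where it is shown that $\lambda'(2)=-\avg{\cos^2\psi_*}$. The lower bound in \eqref{eq:lambda} is not optimal, and a stronger one follows from \cite[Theorem~1.2]{Oh}.
\end{remark}

\end{document}
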